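\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\title[$K$-stability of extremal toric manifolds]
{A short proof of the $K$-stability of extremal toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhou and Zhu that a polarized
toric manifold with an extremal metric is relatively $K$-stable for
toric degenerations. The proof differentiates one change of variables
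formula in the direction of the Ricci form. It uses neither Abreu's
equation nor boundary asymptotics of symplectic potentials. We also
prove their properness theorem for the modified $K$-energy by a direct
estimate, valid in every dimension and with no sign condition on the
scalar curvature.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Work on Calabi's extremal metrics has long been guided by the following
conjecture of Yau, Tian and Donaldson, whose relative form is due to
Sz\'ekelyhidi (cf. \cite{Ti}, \cite{D1}, \cite{Sz}).

\begin{conj}
The existence of an extremal metric on a polarized manifold is
equivalent to a suitable form of relative $K$-stability.
\end{conj}

For toric manifolds and Donaldson's toric degenerations, Zhou and Zhu
\cite{ZZ2} showed that existence implies stability. They also deduced
that the modified $K$-energy is proper on toric surfaces with an
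extremal metric of positive scalar curvature. Chen, Li and Sheng
\cite{CLS} later obtained uniform stability, which together with
\cite{ZZ1} gives properness in all dimensions; see also \cite{Ap},
\cite{Hi}, \cite{Le}, \cite{NS}. For general polarized manifolds,
stability relative to a maximal torus was proved by Stoppa and
Sz\'ekelyhidi \cite{SS} by means of a gluing theorem.

The toric proofs known to us start in the same way. One passes to the
Legendre transform $u$ of the K\"ahler potential, writes the scalar
curvature as $-\sum (u^{ij})_{ij}$ by Abreu's formula, and integrates by
parts twice on the polytope. The boundary terms are found from the
asymptotics of $u^{ij}$ and its first derivatives
\cite[Lemma 3.3.5]{D1}. Strict positivity then comes from integrals over
the creases of a piecewise linear function \cite{ZZ2}, or from
Monge--Amp\`ere measures on segments \cite{CLS}.

In this note we use instead the following observation:
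\emph{replacing $\omega$ by $\omega+t\Ric(\omega)$ moves every facet of
the moment polytope outwards by lattice distance $t$.} Donaldson's
boundary integral is therefore the $t$-derivative of an integral over
the closed manifold, where integration by parts has no boundary terms.
This gives his identity in a few lines, and one test function inequality
then gives stability together with its equality case. For properness, we
bound the functional $I$ by the $L^1$-norm of the gradient of the
Legendre transform and apply a Poincar\'e inequality. This removes the
passage through uniform stability and its compactness argument.

The theorems are known, and our contribution lies in the proofs. The
closest earlier ideas are these. Abreu \cite[Section 5]{Ab1} expressed
the total scalar curvature through the variation of the volume of the
polytope, which is the case $f=1$ of Lemma 2.1. Integrals like the right
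side of (2.4) occur in Lahdili's theory of weighted scalar curvature
\cite[Lemma 2]{La}. The idea of bounding Donaldson's identity from below
on a compact subset of the polytope and then approximating is in
\cite[Lemma 5.1]{CLS}. We assume no result of \cite{ZZ1}, \cite{ZZ2} or
\cite{CLS}. What we quote, and state where it is used, is standard toric
geometry, the two leading terms of the Ehrhart polynomial, and Calabi's
theorem on the isometries of an extremal metric.

\section{Statement of main theorems}

Let $(M,L)$ be a polarized manifold of dimension $n$. Our signs and
terminology agree with those of \cite{ZZ2}.

\begin{defi}[\cite{D1}, \cite{Sz}]
A test configuration of exponent $r$ is a flat polarized family
$(\mathcal W,\mathcal L)\to\CC$, with a $\CC^*$-action $\alpha$ covering
the standard action on $\CC$, whose nonzero fibres are isomorphic to
$(M,L^r)$. It is trivial if $\mathcal W$ is the product $M\times\CC$. It
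is compatible with a $\CC^*$-action $\beta$ on $(M,L)$ if $\beta$ extends
to a fibre-preserving action on $(\mathcal W,\mathcal L)$ commuting with
$\alpha$.
\end{defi}

Write $\tilde\alpha,\tilde\beta$ for the actions on the central fibre
$M_0$. For large multiples $k$ of $r$, let $A_k,B_k$ be their generators
on $H^0(M_0,\mathcal L^{k/r})$, and let $N_k$ be the dimension of this
space. The Futaki invariant $F(\tilde\alpha)$ is the coefficient of
$k^{-1}$ in $\tr A_k/(kN_k)$, and the inner product
$(\tilde\alpha,\tilde\beta)$ is the coefficient of $k^{n+2}$ in
$\tr(A_kB_k)-\tr A_k\tr B_k/N_k$. Put
\begin{equation}\label{relF}
F_{\tilde\beta}(\tilde\alpha)=F(\tilde\alpha)
-\frac{(\tilde\alpha,\tilde\beta)}{(\tilde\beta,\tilde\beta)}
F(\tilde\beta),
\end{equation}
where the last term is omitted if $\beta$ is trivial.

\begin{defi}[\cite{Sz}]
Given a class of test configurations compatible with $\beta$, we call
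$(M,L)$ $K$-stable relative to $\beta$ for this class if
$F_{\tilde\beta}(\tilde\alpha)$ is negative for its nontrivial members
and zero for its trivial ones.
\end{defi}

From now on $M$ is a compact toric manifold, with torus $T=(\CC^*)^n$ and
compact torus $G_0=(S^1)^n$. A K\"ahler class corresponds, up to
translation, to a Delzant polytope
\begin{equation}\label{P}
P=\{x\in\R^n:\ \langle l_\nu,x\rangle<\lambda_\nu\ \text{ for all }\nu\}.
\end{equation}
There is one facet for each invariant prime divisor $Z_\nu\subset M$, and
its primitive outer normal $l_\nu\in\Z^n$ does not depend on the class.
For the class $2\pi c_1(L)$ we take $P$ integral.

A rational PL-function $f$ is the maximum of finitely many affine
functions on $\R^n$ with rational coefficients. Choose an integer
$K>\max_{\overline P}f$ and let
\begin{equation}\label{Q}
Q=\{(x,s):\ x\in\overline P,\ 0\le s\le K-f(x)\}.
\end{equation}
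Take $r$ such that $rQ$ is integral. The polarized toric variety of $rQ$,
with the divisor of the facet $s=0$ removed, is a test configuration of
exponent $r$, the \emph{toric degeneration} defined by $f$
\cite[Section 4.2]{D1}. It is compatible with all one-parameter subgroups
of $T$. The extremal vector field $X$ is taken in the Lie algebra of $T$;
its definition is recalled in Section 2.

\begin{theo}[Zhou--Zhu]\label{stab}
If a polarized toric manifold $(M,L)$ has an extremal metric in
$2\pi c_1(L)$, then it is $K$-stable for toric degenerations, relative to
the $\CC^*$-action $\beta$ induced by $X$.
\end{theo}

The second theorem concerns an arbitrary K\"ahler class. Fix a
$G_0$-invariant K\"ahler form $\omega_0$, and write
$\omega_\phi=\omega_0+\ddbar\phi$ and $V=\int_M\omega_0^n$. The scalar
curvature is normalized by
$R(\omega)\,\omega^n=n\Ric(\omega)\wedge\omega^{n-1}$, and $\bar R$ is its
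average. Let $\theta_X(\omega)$ be the potential of $X$ with mean zero.
The modified $K$-energy of a $G_0$-invariant K\"ahler potential $\phi$ is
\[
\mu(\phi)=-\frac1V\int_0^1\!\!\int_M\dot\phi_t\,
\big[R(\omega_{\phi_t})-\bar R-\theta_X(\omega_{\phi_t})\big]\,
\omega_{\phi_t}^n\,dt .
\]
Here $\phi_t$ is any smooth path of such potentials from $0$ to $\phi$;
the value is the same for all paths \cite{Gua}.

\begin{defi}[\cite{Ti}, \cite{ZZ1}]
Let $I(\phi)=\frac1V\int_M\phi\,(\omega_0^n-\omega_\phi^n)$. For
$\tau\in T$ define $\phi_\tau$, up to a constant, by
$\omega_{\phi_\tau}=\tau^*\omega_\phi$. We call $\mu$ proper modulo $T$
if $\mu(\phi)\ge\inf_{\tau\in T}p(I(\phi_\tau))$ for all $G_0$-invariant
$\phi$, where $p$ is a continuous function tending to $+\infty$ at
$+\infty$.
\end{defi}

\begin{theo}\label{proper}
Suppose that the class $[\omega_0]$ on the toric manifold $M$ contains an
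extremal metric. Then there are $\delta,C>0$ such that every
$G_0$-invariant K\"ahler potential $\phi$ satisfies
\[
\mu(\phi)\ge\delta\inf_{\tau\in T}I(\phi_\tau)-C.
\]
In particular, $\mu$ is proper modulo $T$.
\end{theo}

Theorem 1.5 of \cite{ZZ2} is the case $n=2$, $\bar R+\theta_X>0$.

\section{Proof of Theorem 1.3}

On the open orbit write $z_i=e^{y_i/2+\sqrt{-1}\vartheta_i}$. We use the
standard description of the moment map (cf. \cite{Gui},
\cite[Section 2]{D2}). A $G_0$-invariant K\"ahler form $\omega$ equals
$\ddbar\psi(y)$ on the open orbit, with $D^2\psi>0$. For any such $\psi$,
the gradient $m=D\psi$ extends smoothly to $M$, the function
$\langle l_\nu,m\rangle$ has a constant value $\lambda_\nu$ on $Z_\nu$,
and $D\psi$ is a diffeomorphism of $\R^n$ onto the polytope \eqref{P}
with these constants. Since
\[
dV_\omega:=\frac{\omega^n}{(2\pi)^nn!}
=\det D^2\psi\;dy\,\frac{d\vartheta}{(2\pi)^n},
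\]
the substitution $x=D\psi(y)$ gives
\begin{equation}\label{DH}
\int_Pf\,dx=\int_Mf(m)\,dV_\omega .
\end{equation}
By the same substitution we view $R=R(\omega)$ and the positive definite
matrix $H=D^2\psi$ as functions on $P$. We write $|P|$ for the volume of
$P$. On a facet of any polytope with rational normals, $d\sigma$ denotes
Euclidean measure divided by the length of the primitive normal.

The following identity is Donaldson's \cite[Lemma 3.3.5]{D1}. We obtain
it by differentiating \eqref{DH}.

\begin{lem}\label{ident}
For every $G_0$-invariant K\"ahler form and every $f\in C^\infty(\R^n)$,
\begin{equation}\label{id}
\int_{\partial P}f\,d\sigma-\int_PRf\,dx=\int_P\tr(HD^2f)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=-\log\det D^2\psi$, so that $\Ric(\omega)=\ddbar\rho$ on the
open orbit. For small $t$ the form $\omega_t=\omega+t\Ric(\omega)$ is
K\"ahler, with moment map $m+tD\rho$. We claim that its polytope is
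\begin{equation}\label{Pt}
P_t=\{x:\ \langle l_\nu,x\rangle<\lambda_\nu+t\ \text{ for all }\nu\}.
\end{equation}
Given $\nu$, choose the lattice basis so that $l_\nu=(-1,0,\dots,0)$. Then
$z$ extends to a chart $\CC\times(\CC^*)^{n-1}$ in which
$Z_\nu=\{z_1=0\}$. If $g_{i\bar j}$ are the coefficients of $\omega$ in
this chart, then $\det D^2\psi=|z_1\cdots z_n|^2\det(g_{i\bar j})$. Hence
\[
\langle l_\nu,D\rho\rangle=-\frac{\partial\rho}{\partial y_1}
=1+z_1\frac{\partial}{\partial z_1}\log\det(g_{i\bar j}).
\]
This equals $1$ on $Z_\nu$, which proves the claim.

Formula \eqref{DH} for $\omega_t$ reads
$\int_{P_t}f\,dx=\int_Mf(m+tD\rho)\,dV_{\omega_t}$. The facets of $P_t$
move with normal speed $1/|l_\nu|$, so its derivative at $t=0$ is
\begin{equation}\label{deriv}
\int_{\partial P}f\,d\sigma
=\int_M\big(Rf(m)+\langle Df(m),D\rho\rangle\big)\,dV_\omega .
\end{equation}
The fields $\partial/\partial y_i$ come from the action of $T$, so
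$Y=\sum_if_i(m)\,\partial/\partial y_i$ is a smooth vector field on $M$.
Its divergence with respect to
$dV_\omega=(2\pi)^{-n}e^{-\rho}\,dy\,d\vartheta$ is
\[
\operatorname{div}Y=\tr(HD^2f)-\langle Df(m),D\rho\rangle .
\]
As $M$ is closed, this has integral zero. Now \eqref{id} follows from
\eqref{deriv}.
\end{proof}

Let $\theta_X$ be the $L^2(P)$-projection of $R-\bar R$ onto the affine
functions. It has mean zero, and \eqref{id} for affine $f$ shows that it
depends only on $P$. The extremal vector field of Futaki and Mabuchi
\cite{FM} is
$X=\sum_i(\partial\theta_X/\partial x_i)\,z_i\partial/\partial z_i$, and
$\theta_X(\omega)=\theta_X(m)$. If $P$ is integral, $\theta_X$ has
rational coefficients, and a multiple of $X$ generates the action
$\beta$. Define
\[
L_P(f)=\int_{\partial P}f\,d\sigma-\int_P(\bar R+\theta_X)f\,dx .
\]
By \eqref{id}, $L_P$ vanishes on affine functions.

Next we recall how $L_P$ computes \eqref{relF}. Let $f$ be a rational
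PL-function, let $P^j$ be the maximal $n$-dimensional polytopes in
$\overline P$ on which it is affine, and let $q_j$ be the least positive
integer with $q_jDf|_{P^j}\in\Z^n$. The upper facet of $Q$ over $P^j$ has
primitive normal $q_j(Df|_{P^j},1)$, so it gives a component of $M_0$ of
multiplicity $q_j$. Thus the degeneration can be trivial only if $f$ is
affine on $P$ with integral gradient. Conversely, for such $f$ the lattice
automorphism $(x,s)\mapsto(x,s+\langle Df,x\rangle)$ identifies
$\mathcal W$ with $M\times\CC$.

The next lemma is the weight count of \cite[Section 4.2]{D1} and
\cite[Section 3]{ZZ1}, repeated for completeness. We keep the term $e(f)$,
which is the known contribution of a non-reduced central fibre
(cf. \cite{BHJ}).

\begin{lem}\label{futaki}
With $e(f)=\sum_j(1-q_j^{-1})|P^j|\ge0$, the toric degeneration defined by
$f$ satisfies
\[
F_{\tilde\beta}(\tilde\alpha)=-\frac{L_P(f)+e(f)}{2|P|}.
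\]
\end{lem}

\begin{proof}
Put $h=K-f$. The space $H^0(M_0,\mathcal L^{k/r})$ has a monomial basis
consisting of the highest lattice point of $kQ$ over each
$a\in k\overline P\cap\Z^n$. Its $\tilde\alpha$-weight is
$\lfloor kh(a/k)\rfloor$. Its $\tilde\beta$-weight may be taken to be
$k\theta_X(a/k)$, since rescaling $\beta$ or changing its linearization
does not affect \eqref{relF}. Riemann sums give
$(\tilde\alpha,\tilde\beta)=\int_Ph\theta_X\,dx$ and
$(\tilde\beta,\tilde\beta)=\int_P\theta_X^2\,dx$.

For a full-dimensional integral polytope $\Delta\subset\R^N$, Ehrhart's
formula says that $k\Delta$ contains
$k^N|\Delta|+\frac12k^{N-1}\sigma(\partial\Delta)+O(k^{N-2})$ lattice
points \cite[Proposition 4.1.3]{D1}. Apply it to $\overline P$ and $rQ$.
We have $\sigma(\partial P)=\bar R|P|$, and the bottom, sides and top of
$Q$ have $\sigma$-measures $|P|$, $\int_{\partial P}h\,d\sigma$ and
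$|P|-e(f)$. Since $\tr A_k=\#(kQ\cap\Z^{n+1})-N_k$, we get
\begin{align*}
N_k&=k^n|P|+\tfrac12k^{n-1}\bar R|P|+O(k^{n-2}),\\
\tr A_k&=k^{n+1}\int_Ph\,dx
+\tfrac12k^n\Big(\int_{\partial P}h\,d\sigma-e(f)\Big)+O(k^{n-1}).
\end{align*}
Therefore $2|P|F(\tilde\alpha)=L_P(h)+\int_Ph\theta_X\,dx-e(f)$. The same
count applies with $e=0$ to positive integral affine functions in place of
$h$, and hence by linearity to the weights $k\theta_X(a/k)$. It gives
$2|P|F(\tilde\beta)=\int_P\theta_X^2\,dx$. Substitute these values in
\eqref{relF} and use $L_P(h)=-L_P(f)$.
\end{proof}

It remains to determine the sign of $L_P$. Here $P$ need not be integral.

\begin{prop}\label{pos}
Suppose that the K\"ahler class contains an extremal metric $\omega_E$.
Then $L_P(f)\ge0$ for every convex function $f:\R^n\to\R$, with equality
exactly when $f$ is affine on $P$.
\end{prop}

\begin{proof}
By Calabi's theorem \cite{Ca}, the identity component of the isometry
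group of $\omega_E$ is a maximal compact subgroup of
$\mathrm{Aut}_0(M)$. Some conjugate of it contains $G_0$, so after a
pull-back we may assume that $\omega_E$ is $G_0$-invariant. The
$(1,0)$-gradient of its scalar curvature is
$\sum_i(\partial R/\partial x_i)\,z_i\partial/\partial z_i$. The
coefficients $\partial R/\partial x_i$ are real and holomorphic, hence
constant. Thus $R=\bar R+\theta_X$, and \eqref{id} becomes
\begin{equation}\label{LE}
L_P(f)=\int_P\tr(H_ED^2f)\,dx,\qquad f\in C^\infty(\R^n),
\end{equation}
where $H_E$ is the matrix $H$ of $\omega_E$.

Given $\eta\in C_c^\infty(P)$, choose $C_\eta>0$ with
$|\eta|\,\mathrm{Id}\le C_\eta H_E$. A smooth convex $f$ has
$|f_{ij}|\le\tr D^2f$, so \eqref{LE} gives
\begin{equation}\label{test}
\Big|\int_Pf\,\eta_{ij}\,dx\Big|=\Big|\int_P\eta\,f_{ij}\,dx\Big|
\le C_\eta\,L_P(f)\qquad\text{for all }i,j.
\end{equation}
The first and last expressions are continuous under uniform convergence on
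$\overline P$. By mollification, the inequality between them holds for
every convex $f$ on $\R^n$. Hence $L_P(f)\ge0$. If $L_P(f)=0$, then all
second distributional derivatives of $f$ vanish on $P$, so $f$ is affine
there. The converse was noted above.
\end{proof}

By Lemma \ref{futaki} and Proposition \ref{pos}, every toric degeneration
has $F_{\tilde\beta}(\tilde\alpha)\le0$. Equality means $L_P(f)=e(f)=0$.
This happens exactly when $f$ is affine on $P$ with integral gradient,
that is, when the degeneration is trivial. Theorem \ref{stab} is
proved.\qed

\section{Proof of Theorem 1.5}

Write $\omega_0=\ddbar\psi_0$ on the open orbit, with polytope $P$. For a
$G_0$-invariant K\"ahler potential $\phi$, the Legendre transform $v$ of
$\psi=\psi_0+\phi$ is its \emph{symplectic potential}. Thus
$Dv:P\to\R^n$ is the inverse of $D\psi$, and $H=(D^2v)^{-1}$. We need two
standard facts (\cite{Gui}, \cite{Ab2}, \cite{Gua}).
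\begin{itemize}
\item[(a)] With $\ell_\nu=\lambda_\nu-\langle l_\nu,x\rangle$, the function
$v-\sum_\nu\ell_\nu\log\ell_\nu$ extends smoothly to $\R^n$.
\item[(b)] The line segment between two symplectic potentials corresponds
to a smooth path of $G_0$-invariant K\"ahler potentials on $M$.
\end{itemize}
As in Proposition \ref{pos}, we take the extremal metric
$\omega_E=\omega_{\phi_E}$ to be $G_0$-invariant. Let $u_0$ and $u$ be the
symplectic potentials of $0$ and $\phi_E$.

The equality in the next lemma is a rearrangement of Donaldson's formula
for the toric $K$-energy \cite{D1}. It follows directly from
Lemma \ref{ident}.

\begin{lem}\label{energy}
Let $b_1,\dots,b_n>0$ be the eigenvalues of $H_ED^2v$. Then
\begin{align*}
\mu(\phi)-\mu(\phi_E)&=\frac1{|P|}\int_P\sum_i(b_i-1-\log b_i)\,dx\\
&\ge\frac1{2|P|}\int_P\tr(H_ED^2v)\,dx-n\log2 .
\end{align*}
\end{lem}

\begin{proof}
By (a), $f=v-u$ extends smoothly to $\R^n$. Let $\phi_t$ correspond to
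$u+tf$, with moment map $m_t$, scalar curvature $R_t$ and matrix
$H_t=(D^2u+tD^2f)^{-1}$. Differentiating the Legendre transform gives
$\dot\phi_t=-f(m_t)$. By \eqref{DH}, and then \eqref{id} for
$\omega_{\phi_t}$ and for $\omega_E$,
\begin{align*}
|P|\,\frac{d}{dt}\mu(\phi_t)&=\int_P(R_t-\bar R-\theta_X)f\,dx
=\int_P\tr\big((H_E-H_t)D^2f\big)\,dx\\
&=\int_P\sum_i\Big(b_i-1-\frac{b_i-1}{1+t(b_i-1)}\Big)\,dx .
\end{align*}
The last integrand is nonnegative, so we may integrate over $t\in[0,1]$
under the integral sign. This gives the equality. The inequality follows
from $\log(b/2)\le b/2-1$.
\end{proof}

Let $d(x)$ be the distance from $x\in P$ to $\partial P$. The following
lemma is an elementary case of the weighted Poincar\'e inequalities of
\cite{BS} and \cite{HS}.

\begin{lem}\label{poinc}
There is a constant $C_P$ such that for every smooth map $w:P\to\R^n$
there is $c\in\R^n$ with
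\[
\int_P|w-c|\,dx\le C_P\int_Pd(x)\,\|Dw\|\,dx,
\]
where $\|\cdot\|$ is the operator norm.
\end{lem}

\begin{proof}
Fix a ball $B\subset P$ on which $d\ge\varepsilon>0$. For $x\in P$ and
$p\in B$ put $x_t=(1-t)x+tp$. Then
\[
|w(x)-w(p)|\le\diam P\int_0^1\|Dw(x_t)\|\,dt,
\]
and $d(x_t)\ge t\varepsilon$ because $d$ is concave. For fixed $t$, use
$x_t$ as a variable in place of $x$ if $t\le\frac12$, and in place of $p$
if $t>\frac12$. The Jacobian factor is at most $2^n$, so
\[
\int_B\int_P\|Dw(x_t)\|\,dx\,dp
\le2^n|P|\int_{\{d\ge t\varepsilon\}}\|Dw\|\,dx .
\]
Integration in $t$ gives
\[
\int_B\int_P|w(x)-w(p)|\,dx\,dp
\le\frac{2^n|P|\diam P}{\varepsilon}\int_Pd(x)\,\|Dw\|\,dx .
\]
Take $c=w(p)$ for a point $p$ at which the inner integral on the left is
at most its mean over $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
The constants $C_1,C_2$ below do not depend on $\phi$. By (a), $D^2u$
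differs from $\sum_\nu l_\nu\otimes l_\nu/\ell_\nu$ by a bounded matrix.
Since $\ell_\nu\ge|l_\nu|\,d$, we have $D^2u\le(C_1/d)\,\mathrm{Id}$, that
is, $d\cdot\mathrm{Id}\le C_1H_E$. As $v$ is convex,
\[
d\,\|D^2v\|\le d\,\tr D^2v\le C_1\tr(H_ED^2v).
\]
Lemma \ref{poinc} for $w=Dv$ and Lemma \ref{energy} therefore give
$c\in\R^n$ with
\begin{equation}\label{grad}
\int_P|Dv-c|\,dx\le C_2\big(\mu(\phi)-\mu(\phi_E)+n\log2\big).
\end{equation}

Let $\tau\in T$ act by $y\mapsto y+c$. We may take
$\phi_\tau(y)=\psi(y+c)-\psi_0(y)$, because the two sides are bounded and
have the same Hessian. Both $D\psi$ and $D\psi_0$ take values in $P$, so
$\phi_\tau$ is Lipschitz on $\R^n$ with constant $\diam P$. The gradient
maps of $\psi_0$ and $\psi(\cdot+c)$ have inverses $Du_0$ and $Dv-c$.
Changing variables as in \eqref{DH}, we find
\begin{align*}
I(\phi_\tau)
&=\frac1{|P|}\int_P\big[\phi_\tau(Du_0)-\phi_\tau(Dv-c)\big]\,dx\\
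&\le\frac{\diam P}{|P|}\int_P\big(|Du_0|+|Dv-c|\big)\,dx .
\end{align*}
By (a), $|Du_0|$ has only logarithmic singularities, so its integral is a
finite constant. Together with \eqref{grad}, this gives
$\mu(\phi)\ge\delta I(\phi_\tau)-C$, and the theorem follows.
\end{proof}

\end{document}
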